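# The Bass–Heller–Swan decomposition for groups acting on CAT(0) cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twisted Bass–Heller–Swan decomposition is a theorem about $\mathbb Z$ acting on the line. We prove it for every action of a group on a finite-dimensional CAT(0) cube complex, with arbitrary stabilisers and with coefficients in stable ∞-categories. We split the assembly map, express its complement through Nil categories, and prove two vanishing theorems for the complement.

## 1. Introduction

### Previous results

For an additive category $\mathcal A$ with an automorphism $\Phi$, Lück and Steimle [LS] proved that nonconnective K-theory splits as
$$K(\mathcal A_\Phi[t,t^{-1}])\simeq K(\mathcal A)_{h\mathbb Z}\oplus NK_+\oplus NK_- .$$
They identified $\Omega NK_\pm$ with the reduced K-theory of twisted nilpotent endomorphisms. The first summand is the $\mathbb Z$-equivariant homology of the line.

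The strongest related results I know are these.

* **The line.** Saunier [Sau] proved the untwisted decomposition for localizing invariants of stable ∞-categories. Kirstein and Kremer [KK] proved the twisted one, also for non-invertible twists. Calmès et al. [C+] proved a hermitian circle decomposition.
* **Trees.** Waldhausen [Wa] proved splitting and vanishing theorems for amalgams and HNN extensions. Land–Tamme [LT] extended the splitting for pushouts to localizing invariants, and Burklund–Levy [BuL] extended the vanishing theorem. Bartels–Lück [BL] proved that the isomorphism conjecture for homotopy K-theory $KH$ passes from the stabilisers of an action on a tree to the group.
* **Higher dimensions.** The Farrell–Jones conjecture holds for groups acting *properly and cocompactly* on finite-dimensional CAT(0) spaces [We, BKW]. Split injectivity of assembly is also known under coarse-geometric hypotheses on the group, for example in [KNR].

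We extend the decomposition to cube complexes of every finite dimension. For K-theory we need no properness, cocompactness or local finiteness.

### The theorem

Let $\mathrm{Cat}^{\rm perf}$ be the ∞-category of small idempotent complete stable ∞-categories. A *localizing invariant* $E$ is a functor from it to a stable ∞-category that preserves zero and sends exact (Karoubi) sequences to cofibre sequences.

A *$G$-category* is an object $C$ of $\mathrm{Cat}_G=\mathrm{Fun}(BG,\mathrm{Cat}^{\rm perf})$, and $C_{hG}$ is its colimit. For example, $\mathrm{Perf}(R)_{hG}=\mathrm{Perf}(R\rtimes G)$. For a $G$-set $I$, put $C[I]=\bigoplus_I C$ with the diagonal action.

Let $G$ act on a cube complex $X$, and let $X_n$ be the $G$-set of chains of cubes $\sigma_0\subsetneq\dots\subsetneq\sigma_n$. The *assembly map* is
$$H^G(X;E,C):=\operatorname*{colim}_{[n]\in\Delta_{\rm inj}^{op}}E(C[X_n]_{hG})\longrightarrow E(C_{hG}).$$
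Under the hypotheses below, its source is the usual Davis–Lück equivariant homology.

**Theorem A.** *Let $G$ act by cubical automorphisms on a CAT(0) cube complex $X$ of dimension at most $d<\infty$. Let $C$ be a $G$-category and $E$ a localizing invariant. Assume that $E$ preserves direct sums (as $K$ does), or that $G\backslash X$ is compact.*

1. *The assembly map has a retraction, natural in $C$. Thus*
$$E(C_{hG})\simeq H^G(X;E,C)\oplus \mathrm{Nil}(X;E,C).$$
2. *Let $\kappa=(k_1,\dots,k_\ell)$ run over the $2^d-1$ nonempty sequences of positive integers with sum at most $d$. There are explicit Nil categories $\mathcal N_\kappa$, depending only on the $G$-complex $X$, with $G$-sets of generators $J_\kappa$. The object $\mathrm{Nil}(X;E,C)$ has a natural finite filtration with quotients*
$$\Sigma^{\ell}\operatorname{cofib}\big(E(C[J_\kappa]_{hG})\to E((C\otimes\mathcal N_\kappa)_{hG})\big).$$
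3. *$\mathrm{Nil}(X;E,C)$ lies in the thick subcategory generated by Bass's iterated terms $N^jE(C_{hG})$ for $1\le j\le m(d)$, where $m(d)$ depends only on $d$. In particular it vanishes if $E$ is invariant under polynomial extensions.*
4. *Let $G$ act on a ring $R$. If $R\rtimes G_\sigma$ is regular Noetherian for every cube $\sigma$ of positive dimension, then $\mathrm{Nil}(X;K,\mathrm{Perf}\,R)=0$.*

The same proof applies when $C$ and the action are linear over a commutative ring and $E$ is defined only on linear categories. This covers $KH$.

For $G=\mathbb Z$ and $X=\mathbb R$, parts (1) and (2) give the twisted Bass–Heller–Swan decomposition with its two Nil-terms (Example 6.6). To my knowledge, all four parts are new in this generality for every $d\ge2$. I do not treat non-invertible twists or hermitian K-theory.

**Corollary B.** *Let $G$ act on a finite-dimensional CAT(0) cube complex.*

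1. *If the stabilisers are finite, the K-theoretic assembly map for the family of finite subgroups is split injective, with coefficients in any $G$-category.*
2. *If every subgroup stabilising a cube satisfies the $KH$-isomorphism conjecture for a ring $R$, so does $G$.*
3. *Suppose $G$ is torsion-free, the cube stabilisers are virtually polycyclic, and $R$ is regular Noetherian. Then $H_*(BG;K(R))\cong K_*(RG)$. In particular $\mathrm{Wh}(G)=\widetilde K_0(\mathbb ZG)=0$.*

**Sources of ideas.** The splitting is an algebraic form of Kasparov's Dirac–dual Dirac method, as organised by Meyer–Nest [MN]. The deformation in §4 is inspired by that of Pytlik–Szwarc [PS] and its cubical version [BGH], and uses Salvetti's poset. The plan of §§6–7 extends Waldhausen's for trees.

## 2. Cube complexes

Let $V$ be the vertex set of $X$. A hyperplane divides $V$ into two *half-spaces* $h,h^*$, which we identify with the subcomplexes they span. Two hyperplanes *cross* if all four intersections of their half-spaces are nonempty. A hyperplane *crosses* a subcomplex if both its half-spaces meet it. Convex subcomplexes are nonempty by convention.

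A *corner* is a set $O$ of half-spaces whose hyperplanes are distinct and pairwise cross. The empty set is a corner, and always $|O|\le d$. Write $\mathcal O_k$ for the set of corners of size $k$, and $\mathcal S_k$ for the set of $k$-element sets of pairwise crossing hyperplanes.

For convex $Y$, let $\mathcal O(Y)$ consist of the corners all of whose hyperplanes cross $Y$. For any corner $O$, let $O|_Y$ consist of the members whose hyperplanes cross $Y$.

We use the following standard facts [Sa, Ch, BH].

* **(C1)** A convex subcomplex is a CAT(0) cube complex and an intersection of half-spaces. Convex hulls of finite sets are finite. Finitely many pairwise intersecting convex subcomplexes have a common vertex (Helly's property). Hence crossing and inclusion among half-spaces whose hyperplanes cross $Y$ can be tested in $Y$.
* **(C2)** The nearest-vertex map, or *gate map*, $g_Y:X\to Y$ sends cubes onto cubes. A hyperplane separates $v$ from $g_Y(v)$ exactly when it separates $v$ from $Y$.
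* **(C3)** For $S\in\mathcal S_k$, the intersection $Z_S=\bigcap S$ is a metrically convex CAT(0) cube complex of dimension at most $d-k$. The cubes crossed by all of $S$ span a convex subcomplex $Z_S\times[0,1]^S$. If $O$ is a corner with hyperplanes $S$, this subcomplex meets $\bigcap O$ in a convex copy $Y_O$ of $Z_S$. The hyperplanes crossing $Y_O$ are exactly those crossing every member of $S$. We put $Y_\emptyset=X$.
* **(C4)** Fixed sets of subgroups are empty or contractible, and finite subgroups have fixed points.

Our constructions use posets, pointed sets and Kan extensions, and are functorial in isomorphisms of cube complexes. This supplies their equivariance, including coherences.

## 3. Equivariant motives

We use the construction of localizing motives from [BGT]; compare [HR] for equivariant versions. In a larger universe, let $\mathcal M_G$ be the localization of spectral presheaves on $\mathrm{Cat}_G$ that forces the Yoneda functor $D\mapsto[D]$ to preserve zero, send exact sequences to cofibre sequences, and preserve small direct sums.

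In the cocompact case we omit the last requirement, for $G$ and all its subgroups. In that case every $G$-set whose motive we decompose into orbits has finitely many orbits.

Tensoring with a category preserves exact sequences and sums. So Day convolution makes $\mathcal M_G$ symmetric monoidal, with unit $\mathbf 1=[\mathrm{Sp}^\omega]$. Additivity holds: a cofibre sequence of equivariant exact functors gives the usual relation between the induced maps. We abbreviate $[\mathrm{Sp}^\omega[I]]$ to $[I]$.

Induction and restriction of categories preserve exact sequences and sums. Their adjunction and projection formula therefore descend to motives:
$$\mathrm{Ind}_H^G\dashv\mathrm{Res}_H,\qquad [G/H]\otimes M\simeq\mathrm{Ind}_H^G\mathrm{Res}_HM. \tag{3.1}$$

The functor $D\mapsto D_{hG}$ preserves colimits. It also preserves fully faithful functors, because its mapping spectra on generators are $\bigoplus_g\mathrm{map}(x,gy)$. Hence it preserves exact sequences.

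It follows that $D\mapsto E((C\otimes D)_{hG})$ extends to an exact functor $E_C$ on $\mathcal M_G$, naturally in $C$. For this extension one embeds the target in a cocomplete category, preserving the relevant colimits. All the objects to which we apply $E_C$ have their values in the original target.

Define
$$P_X=\operatorname*{colim}_{\Delta^{op}_{\rm inj}}[X_\bullet],\qquad P_X\longrightarrow\mathbf 1\longrightarrow N_X\xrightarrow{\ \partial\ }\Sigma P_X ,$$
where the second diagram is a cofibre sequence. Then $E_C(P_X\to\mathbf 1)$ is the assembly map, and we put $\mathrm{Nil}(X;E,C)=E_C(N_X)$. The object $P_X$ has a filtration with the $d+1$ quotients $\Sigma^n[X_n]$.

**Lemma 3.1.** *Let $H\le G$ preserve $Z$, where $Z$ is the barycentre of a cube or some $Z_S$. Then $P_Z\simeq\mathrm{Res}_HP_X$ over $\mathbf 1$. Consequently $\mathrm{Res}_HN_X=0$ if $H$ stabilises a cube, and $P_X\otimes N_X=0$.*

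*Proof.* By (C4) and nearest-point projection, $Z_\bullet\subset X_\bullet$ realises to an $H$-homotopy equivalence.

Consider the additive category whose objects are $H$-sets and whose morphisms $I\to I'$ are formal differences of isomorphism classes of spans $I\leftarrow R\to I'$ with finite fibres over $I$. Pull–push makes $I\mapsto[I]$ an additive functor to the homotopy category of $\mathcal M_H$. In the span category there is an isomorphism of chain complexes
$$\mathrm{Hom}(I,X_\bullet)\cong\prod_{H/K\subset I}\ \bigoplus_{(L)}C_*(X^L/N_KL).$$
Here the product is over orbits, and $(L)$ runs over conjugacy classes of finite-index subgroups of $K$.

Thus the cone of the chain map $Z_\bullet\to X_\bullet$ is bounded and becomes exact under every $\mathrm{Hom}(I,-)$. It is therefore contractible. The finite skeleton spectral sequence now shows that $\mathrm{map}(M,P_Z)\simeq\mathrm{map}(M,\mathrm{Res}_HP_X)$ for every $M$.

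The last assertion follows from (3.1) and the filtration of $P_X$. ∎

We also use two elementary observations about tensor products of maps.

* **(T1)** If $f$ factors through $M$ and $M\otimes g=0$, then $f\otimes g=0$.
* **(T2)** If $M'\to M\to M''$ is a cofibre sequence, $M'\otimes f=0$ and $M''\otimes g=0$, then $M\otimes f\otimes g=0$.

For (T2), note that $M\otimes f$ factors through a tensor multiple of $M''$, and apply (T1).

## 4. A polynomial deformation

In this section corners are ordered by inclusion of sets. For finite convex $Y$, put
$$B_Y=\mathrm{Fun}(\mathcal O(Y)^{op},\mathrm{Sp}^\omega).$$
Extend $M\in B_Y$ to all corners of $X$ by
$$M(O)=\begin{cases}0&\text{if some member of }O\text{ misses }Y,\\ M(O|_Y)&\text{otherwise.}\end{cases}\tag{4.1}$$
Formally, adjoin to each poset a largest element on which the presheaves vanish. Then (4.1) is pullback along an order-preserving map.

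This gives transition functors $B_Y\to B_{Y'}$ for $Y\subset Y'$, and a $G$-category $B=\operatorname{colim}_YB_Y$.

Let $B^k\subset B$ consist of the objects vanishing on corners of size less than $k$. Evaluation gives exact sequences
$$B^{k+1}\to B^k\to\mathrm{Sp}^\omega[\mathcal O_k],\qquad B^{d+1}=0. \tag{4.2}$$
Indeed, for finite $Y$ the second functor is restriction to the minimal elements of a finite poset. The transition functors induce extension by zero on these quotients, and filtered colimits preserve exact sequences.

Let $\lambda:[B]\to\mathbf 1$ be evaluation at $\emptyset$. Its fibre is $[B^1]$. Write $\mathbb S[z]=\Sigma^\infty_+\mathbb N$, and let $\mathrm{ev}_0,\mathrm{ev}_1$ denote base change along $z\mapsto0$ and $z\mapsto1$.

**Proposition 4.1.** *There is an equivariant exact functor $\Psi:B\to\mathrm{Perf}(\mathbb S[z])$ such that $\theta=\mathrm{ev}_1\Psi-\mathrm{ev}_0\Psi:[B]\to\mathbf 1$ has these properties:*

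* *(a) $\lambda-\theta$ factors through $[V]\oplus\bigoplus_{k=1}^d[\mathcal S_k]$;*
* *(b) $\mathrm{Res}_H\theta=0$ whenever $H$ stabilises a cube.*

*Proof.* Let $\mathrm{Sal}(Y)$ be the poset of pairs $(v,\sigma)$, where $v$ is a vertex of a cube $\sigma\subset Y$. Put $(v',\sigma')\le(v,\sigma)$ if $\sigma'\subset\sigma$ and $v'=g_{\sigma'}(v)$. This is the face poset of a regular cell complex in which $(v,\sigma)$ is a copy of $\sigma$.

Let $O(v,\sigma)$ consist of the half-spaces that do not contain $v$ and whose hyperplanes cross $\sigma$. It is order-preserving in $(v,\sigma)$. Define
$$\Psi_Y(M)=\operatorname*{colim}_{(v,\sigma)\in\mathrm{Sal}(Y)^{op}}M(O(v,\sigma))\otimes\mathbb S[z],\qquad\Psi=\Psi_X .$$
The structure map to a face $(v',\sigma')$ is that of $M$ tensored with $z^{\operatorname{dist}(v,v')}$. These edge-path distances add along chains of faces, so the second factor comes from a strict diagram of $\mathbb N$-sets.

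*Step 1: if $M\in B_Y$, then $\Psi_Y(M)\simeq\Psi(M)$.* In particular $\Psi(M)$ is perfect.

It suffices to compare $Y$ with a finite convex $Y'\supsetneq Y$. Choose $h$ minimal among the half-spaces that meet $Y'$ and miss $Y$. Every vertex of $h\cap Y'$ is adjacent to $h^*$: otherwise (C2) gives a smaller half-space containing that vertex. By (C3), $Y'$ is obtained from $Y''=Y'\cap h^*$ by attaching $(h\cap Y')\times[0,1]$ along one end.

Filter the cofibre of $\Psi_{Y''}(M)\to\Psi_{Y'}(M)$ by $\dim(\sigma\cap h)$. A new cell $(v,\sigma)$ with $v\notin h$ has $h\in O(v,\sigma)$, so its coefficient is zero. The other new cells come in pairs
$$(v,\sigma_0)<(v,\sigma_0\times[0,1]),\qquad\sigma_0\subset h\cap Y'.$$
The coefficient map of such a pair is $M(O\cup\{h^*\})\to M(O)$ tensored with $z^0$. This is an equivalence by (4.1), so each pair contributes zero. Induction on the number of vertices of $Y'$ proves the claim.

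*Step 2: $z=0$.* All structure maps with $v'\ne v$ now become zero, already on the level of pointed sets. So $\mathrm{ev}_0\Psi$ lifts equivariantly to $V$-graded spectra, with $(v,\sigma)$ in degree $v$.

For $M\in B_Y$, Step 1 shows that the components are finite and vanish outside $Y$. Hence $\mathrm{ev}_0\Psi$ factors through $\mathrm{Sp}^\omega[V]$.

*Step 3: $z=1$.* For a set $S$ of pairwise crossing hyperplanes, let $M^\sharp(S)$ be the sum of the $M(O)$ over the corners with hyperplane set $S$. This is a presheaf on the poset of such sets. Let $S(\sigma)$ be the set of hyperplanes crossing $\sigma$. Summing first over $v\in\sigma$ gives
$$\mathrm{ev}_1\Psi(M)=\operatorname*{colim}_\sigma M^\sharp(S(\sigma)).$$

The presheaf $M^\sharp$ has a natural finite tower with stages
$$S'\mapsto\lim_{S\subset S',\,|S|\le k}M^\sharp(S),\qquad 0\le k\le d.$$
Its $k$-th layer is $S'\mapsto\bigoplus_{S\subset S',\,|S|=k}c_S(M)$, where $c_S(M)$ is the total fibre of $M^\sharp$ on the cube of subsets of $S$. This layer is a right Kan extension, and depends functorially only on the family $(c_S(M))_{S\in\mathcal S_k}$.

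Let $M\in B_Y$. By (4.1), deleting from $S$ a hyperplane that does not cross $Y$ induces an equivalence on $M^\sharp$. So $c_S(M)=0$ unless every member of $S$ crosses $Y$. The family $(c_S(M))_S$ therefore lies in $\mathrm{Sp}^\omega[\mathcal S_k]$.

The open cubes crossed by all of $S$ form $Z_S\times(0,1)^S$, and $Z_S$ is contractible. Hence the summand $c_S(M)$ contributes its tensor product with a $k$-sphere to the colimit. For $k=0$ the contribution is naturally $M(\emptyset)$.

By additivity, $\mathrm{ev}_1\Psi-\lambda$ factors through $\bigoplus_{k\ge1}[\mathcal S_k]$. Together with Step 2 this proves (a).

*Step 4: proof of (b).* Let $H$ stabilise $\sigma$. For a corner $O$, let $Y(O)$ be the convex hull of $\sigma$ and its gate images in $h$ and $h^*$ for all $h\in O$. Let $\varepsilon_O\in B_{Y(O)}$ have value $\mathbb S$ at $O$ and zero elsewhere.

The objects $\varepsilon_O$ define $H$-equivariant sections of the sequences (4.2). They therefore give an equivalence $\bigoplus_k[\mathcal O_k]\simeq[B]$ in $\mathcal M_H$.

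The diagram defining $\Psi_{Y(O)}(\varepsilon_O)$ is supported on cells of the single dimension $|O|$. All its non-identity maps are strictly zero, so the powers of $z$ play no role. Thus $\Psi(\varepsilon_O)$ is extended from $\mathbb S$, equivariantly for the stabiliser of $O$ in $H$. Hence $\mathrm{ev}_0\Psi$ and $\mathrm{ev}_1\Psi$ agree on each summand $[\mathcal O_k]$. ∎

## 5. Splitting and homotopy invariance

Let $\mathfrak n$ be the fibre of $\mathrm{ev}_0:[\mathrm{Perf}\,\mathbb S[z]]\to\mathbf 1$. By the definition of Bass's terms, $E_C(\mathfrak n^{\otimes j})=N^jE(C_{hG})$.

Let $u:\mathbf 1\to\mathfrak c$ be the cofibre of $\mathrm{ev}_1:\mathfrak n\to\mathbf 1$. The map $\mathrm{ev}_1-\mathrm{ev}_0$ factors through $\mathfrak n\to\mathbf 1$, so $u\theta=0$. Put $m(0)=0$ and $m(d)=(d+1)m(d-1)+1$.

**Theorem 5.1.** *The map $P_X\to\mathbf 1$ has a retraction, and $N_X\otimes u^{\otimes m(d)}=0$.*

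*Proof.* We induct on $d$, for all groups at once. If $d=0$, then $N_X=0$.

Let $d\ge1$, and write $P=P_X$ and $N=N_X$. Call the $G$-sets $V$, $\mathcal O_k$ and $\mathcal S_k$, for $k\ge1$, *lower*. Let $\mathcal L$ be the thick tensor ideal generated by their motives. By (4.2) and Proposition 4.1(a), the fibre of $\lambda$ lies in $\mathcal L$, and $\lambda-\theta$ factors through an object of $\mathcal L$.

The stabiliser $H$ of a point in a lower set preserves a complex $Z$ of dimension less than $d$, namely a vertex or some $Z_S$. If $G\backslash X$ is compact, so is $H\backslash Z$. Thus the induction hypothesis applies to $(H,Z)$.

We first claim that
$$\mathrm{map}(N\otimes L,P)=0\qquad\text{for all }L\in\mathcal L.\tag{5.1}$$
It suffices to take $L=[G/H]\otimes M$ with $H$ as above. By (3.1) and Lemma 3.1, the mapping spectrum is $\mathrm{map}(N_Z\otimes\mathrm{Res}_HM,P_Z)$.

By induction $\mathbf 1\simeq P_Z\oplus N_Z$. Let $e\in\pi_0\mathrm{End}(\mathbf 1)$ be the projection onto $P_Z$. Since $P_Z\otimes N_Z=0$, it acts as the identity on $P_Z$ and as zero on $N_Z\otimes\mathrm{Res}_HM$. Its action commutes with all maps, which proves (5.1).

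Next, $[X_n]\otimes\theta=0$ by Proposition 4.1(b) and (3.1). So (T2) gives $P\otimes\theta^{\otimes r}=0$ for $r=d+1$.

The map $\lambda^{\otimes r}-\theta^{\otimes r}$ factors through an object of $\mathcal L$. Using (5.1), we obtain
$$\partial\circ(N\otimes\lambda^{\otimes r})=\partial\circ(N\otimes\theta^{\otimes r})=(\Sigma P\otimes\theta^{\otimes r})\circ(\partial\otimes[B]^{\otimes r})=0.$$
The cofibre of $\lambda^{\otimes r}$ lies in $\mathcal L$. By (5.1) again, precomposition with $N\otimes\lambda^{\otimes r}$ is injective on homotopy classes of maps to $\Sigma P$. Hence $\partial=0$, and the retraction exists.

Finally put $m=m(d-1)$. By induction and (3.1), $N\otimes[I]\otimes u^{\otimes m}=0$ for each lower set $I$. Since $u\lambda=u(\lambda-\theta)$, Proposition 4.1(a) and (T1) give $N\otimes(u\lambda)\otimes u^{\otimes m}=0$.

So $N\otimes u^{\otimes(m+1)}$ factors through $N\otimes\Sigma[B^1]$. By (4.2) and (T2), $N\otimes[B^1]\otimes u^{\otimes dm}=0$. Now (T1) gives $N\otimes u^{\otimes m(d)}=0$. ∎

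*Proof of Theorem A(1) and (3).* Applying $E_C$ to the retraction gives (1).

Let $F$ be the fibre of $u^{\otimes m(d)}$. By Theorem 5.1, $N_X$ is a retract of $N_X\otimes F$, which is a retract of $F$. The object $F$ is a finite extension of shifts of $\mathfrak n^{\otimes j}$ with $1\le j\le m(d)$. Applying $E_C$ gives (3). ∎

## 6. The Nil categories

Call a spectrum *negative* if it is a filtered colimit of finite spectra with cells in dimensions at most $-1$. Negative spectra are closed under filtered colimits, under tensor products, and under tensoring with finite spectra whose cells have dimension at most $0$.

A *Nil category* is a $G$-category $T$ with an equivariant family of generators $(s_j)_{j\in J}$ satisfying two conditions.

* **(N1)** $\mathrm{map}(s_j,s_j)=\mathbb S$, and $\mathrm{map}(s_i,s_j)$ is negative for $i\ne j$.
* **(N2)** There is a $G$-invariant function $\mathrm{ht}:V\times J\to\mathbb Z$ such that each $\mathrm{ht}(o,-)$ is a *height*. This means that $\mathrm{ht}(o,i)<\mathrm{ht}(o,j)$ whenever $i\ne j$ and $\mathrm{map}(s_i,s_j)\ne0$.

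Put $\langle T\rangle=\operatorname{cofib}([J]\to[T])$.

**Lemma 6.1.** *If $J$ has an $H$-invariant height, then $\mathrm{Res}_H\langle T\rangle=0$. This holds whenever $H$ stabilises a cube. Consequently $P_X\otimes\langle T\rangle=0$.*

*Proof.* The height gives $H$-invariant semiorthogonal decompositions of $T$, with natural cofibre sequences $t_{\ge n}\to\mathrm{id}\to t_{<n}$. The resulting filtration is finite on each object. Its associated graded is a left inverse $\mathrm{gr}$ of $\iota:\mathrm{Sp}^\omega[J]\to T$.

The sum $\Theta=\bigoplus_{n\ge1}t_{\ge n}\oplus\bigoplus_{n\le-1}t_{<n}$ is finite on each object. Additivity gives
$$[\mathrm{id}]+[\Theta]=\Big[\bigoplus_{n\ge0}t_{\ge n}\oplus\bigoplus_{n\le0}t_{<n}\Big]=[\Theta]+[\iota\circ\mathrm{gr}].$$
So $[\iota]$ is invertible.

If $H$ stabilises $\sigma$, use the height $\sum_{o\in\sigma}\mathrm{ht}(o,-)$, summed over vertices. The last assertion follows from (3.1). ∎

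### Two orders on corners

Write $O\sqsubseteq O'$ if each member of $O'$ contains a member of $O$. This is a partial order. By Helly's property it is equivalent to $\bigcap O\subset\bigcap O'$.

For corners of equal size, write $O\preceq O'$ if in addition each member of $O$ is contained in a member of $O'$. Let $g_O$ be the gate map to $Y_O$.

**Lemma 6.2.** *(a) If $O\preceq O'\preceq O''$, then $g_{O''}g_{O'}=g_{O''}$ on $Y_O$.*

*(b) There is a $G$-invariant function $\mathrm{ht}:V\times\mathcal O_k\to\mathbb Z$ that is strictly increasing for $\preceq$ in the second variable.*

*Proof.* (a) Let $y$ be a vertex of $Y_O$. By (C2), it suffices to show that no hyperplane crossing $Y_{O''}$ separates $y$ from $Y_{O'}$. Suppose one does, with half-spaces $p\ni y$ and $p^*\supset Y_{O'}$.

For $h'\in O'$, choose $h\in O$ and $h''\in O''$ with $h\subset h'\subset h''$. Both $p$ and $p^*$ meet $h''^*\subset h'^*$. Also $y\in p\cap h'$ and $Y_{O'}\subset p^*\cap h'$. So the hyperplane crosses every hyperplane of $O'$. By (C3) it crosses $Y_{O'}$, a contradiction.

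(b) Consider the following two finite sets of half-spaces:

* $D(O)$: those that contain $o$ and lie in a member of $O$;
* $U(O)$: those that do not contain $o$ and contain a member of $O$.

Put $\mathrm{ht}(o,O)=|D(O)|-|U(O)|$. If $O\preceq O'$, then $D(O)\subset D(O')$ and $U(O')\subset U(O)$.

Suppose both inclusions are equalities, and let $h'\in O'$. If $o\in h'$, then $h'\subset h\subset h'_2$ for some $h\in O$ and $h'_2\in O'$. If $o\notin h'$, choose $h\in O$ inside $h'$. Then $h\in U(O')$, so $h'_2\subset h\subset h'$ for some $h'_2\in O'$.

Distinct members of a corner are not nested, so in both cases $h'=h\in O$. Hence $O=O'$. ∎

### Filtering presheaves on a cube complex

For a poset $\mathcal P$, let $\mathrm{Perf}(\mathcal P)$ be the category of compact presheaves of spectra. For convex $Y$, let $A(Y)$ be $\mathrm{Perf}$ of its poset of cubes. For a subcomplex $K\subset Y$ and $W\in\mathcal O(Y)$, put
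$$\Gamma(K,M)=\operatorname*{colim}_{\sigma\subset K}M(\sigma),\qquad\Gamma_W(M)=\Gamma\Big(Y\cap\bigcap W,M\Big).$$
On the presheaf represented by $\sigma$, the value of $\Gamma_W$ is $\mathbb S$ if $\sigma$ meets $\bigcap W$, and zero otherwise. Call this value $\chi_W(\sigma)$.

**Lemma 6.3.** *For finite convex $Y$, the functors $\Gamma_W$ define an equivalence*
$$A(Y)\simeq\mathrm{Fun}\big((\mathcal O(Y),\sqsubseteq),\mathrm{Sp}^\omega\big).$$

*Proof.* We work inside $Y$, first with presheaves of arbitrary spectra. The functor $(\Gamma_W)_W$ preserves limits and colimits. We show that it is conservative and that its left adjoint is fully faithful. Passing to compact objects then finishes the proof.

Suppose all $\Gamma_W(M)$ vanish. Write a convex $K$ as $h_1\cap\dots\cap h_r$ with $r$ minimal. If these half-spaces do not form a corner, then two of them, say $h_1,h_2$, have disjoint complements. Every cube then lies in $h_1$ or in $h_2$.

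Mayer–Vietoris for this cover of $h_3\cap\dots\cap h_r$, with induction on $r$, gives $\Gamma(K,M)=0$. If $M$ vanishes on the proper faces of $\sigma$, then $\Gamma(\sigma,M)=\Sigma^{\dim\sigma}M(\sigma)$. Hence $M=0$.

Full faithfulness of the left adjoint can be checked on corepresentable functors. It says that $\mathrm{map}(\chi_W,\chi_{W'})$ is $\mathbb S$, generated by the canonical map, when $W\sqsubseteq W'$, and is zero otherwise.

Let $U_W$ be the poset of cubes meeting $K=\bigcap W$. The mapping spectrum is the spectrum of $\mathbb S$-valued cochains of the pair $(U_W,U_W\setminus U_{W'})$. The map $\sigma\mapsto\sigma\cap K$ and Helly's property identify this pair, up to homotopy, with
$$\Big(K,\ \bigcup_{h\in W'}K\cap h^*\Big).$$
If $W\sqsubseteq W'$, the union is empty. Otherwise its nonempty members have a common vertex, by Helly's property. All their intersections are convex, so the union is contractible. Since $K$ is contractible, this proves the claim. ∎

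For any convex $Y$, let $F^kA(Y)$ be the common kernel of the $\Gamma_W$ with $|W|<k$. Put $\mathrm{gr}^k=F^k/F^{k+1}$.

Let $g:Y\to Y'$ be the restriction of the gate map to another convex subcomplex, and $g_!$ left Kan extension. For $W\in\mathcal O(Y')$, checking on representables gives
$$\Gamma_W(g_!M)=\begin{cases}0&\text{if some member of }W\text{ misses }Y,\\ \Gamma_{W|_Y}(M)&\text{otherwise.}\end{cases}\tag{6.1}$$
So $g_!$ preserves the filtration. Inclusions are gate maps, so $F^kA(Y)$ and $\mathrm{gr}^kA(Y)$ are the filtered colimits of their versions for finite convex subcomplexes of $Y$. In particular $F^kA(Y)=0$ for $k>\dim Y$.

**Lemma 6.4.** *The category $\mathrm{gr}^kA(Y)$ has canonical generators $n_W$, indexed by the $W\in\mathcal O(Y)$ of size $k$, with these properties:*

* *$\mathrm{map}(n_W,n_W)=\mathbb S$;*
* *for $W\ne W'$, $\mathrm{map}(n_W,n_{W'})$ is negative, and is zero unless $W\preceq W'$;*
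* *$g_!n_W=n_W$ if $W\in\mathcal O(Y')$, and $g_!n_W=0$ otherwise.*

*Moreover $\Gamma_\emptyset$ identifies $\mathrm{gr}^0A(Y)$ with $\mathrm{Sp}^\omega$.*

*Proof.* First let $Y$ be finite. Let $\mathcal Q$ be the poset of its corners of size at most $k$, ordered by $\sqsubseteq$. By Lemma 6.3, $\mathrm{gr}^kA(Y)$ is the category of functors $\mathcal Q\to\mathrm{Sp}^\omega$ vanishing on corners of size less than $k$.

Let $n_W$ have value $\mathbb S$ at $W$ and zero elsewhere. The assertions about generation, endomorphisms and $\mathrm{gr}^0$ follow at once. The assertion about $g_!$ follows from (6.1).

For $W\ne W'$, the bar resolution shows that $\mathrm{map}(n_W,n_{W'})$ is zero unless $W\sqsubset W'$. In that case it is the Spanier–Whitehead dual of $\Sigma S|(W,W')|$. Here $(W,W')$ is the open interval in $\mathcal Q$, and $S$ is unreduced suspension, with $S\emptyset=S^0$. This dual is negative.

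Suppose that $W\sqsubset W'$ and some $h\in W$ lies in no member of $W'$. Let $r(O)$ be obtained from $O$ by deleting the members that contain $h$. Then $r$ is order-preserving, $r(W)=W\setminus\{h\}$ and $r(W')=W'$.

The map $r$ preserves the open interval, because $r(O)=W'$ and $|O|\le k$ force $O=W'$. The corner $W\setminus\{h\}$ lies in this interval, and on it
$$O\sqsubseteq r(O)\sqsupseteq W\setminus\{h\}.$$
So the interval is contractible and the mapping spectrum vanishes.

The general case follows by taking filtered colimits. ∎

### The recursive construction

A Nil category $T$ *has level $m$* if it is equipped with an equivariant map $J\to\mathcal O_m$, $j\mapsto O_j$, such that $\mathrm{map}(s_i,s_j)\ne0$ implies $O_i\preceq O_j$. Write $Y_j=Y_{O_j}$ and $g_j=g_{O_j}$.

Let $\mathcal P_m$ consist of the pairs $(O,\sigma)$ with $O\in\mathcal O_m$ and $\sigma$ a cube of $Y_O$. Put $(O,\sigma)\le(O',\sigma')$ if $O\preceq O'$ and $g_{O'}(\sigma)\subset\sigma'$. By Lemma 6.2(a), this is a $G$-poset. Each $A(Y_O)$ is a full subcategory of $\mathrm{Perf}(\mathcal P_m)$.

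Define $\widetilde T\subset T\otimes\mathrm{Perf}(\mathcal P_m)$ to be the thick subcategory generated by the objects $s_j\otimes a$ with $a\in A(Y_j)$. Checking on representables gives
$$\mathrm{map}(s_i\otimes a,s_j\otimes b)\simeq\mathrm{map}(s_i,s_j)\otimes\mathrm{map}_{A(Y_j)}(g_{j!}a,b).\tag{6.2}$$
Both sides vanish if $O_i\not\preceq O_j$. Let $F^k\widetilde T$ be generated by the objects with $a\in F^kA(Y_j)$. It is zero for $k>d-m$.

**Lemma 6.5.** *Let $T$ be a Nil category of level $m$.*

* *(a) $\widetilde T$ is a Nil category, with generators indexed by pairs $(j,\sigma)$, where $\sigma$ is a cube of $Y_j$.*
* *(b) $\mathrm{gr}^0\widetilde T\simeq T$.*
* *(c) $\mathrm{gr}^k\widetilde T$ is a Nil category of level $m+k$, with generators $s_j\otimes n_W$.*

*Proof.* (a) Let $\delta_\sigma$ be the presheaf with value $\mathbb S$ at $\sigma$ and zero elsewhere. We use the generators $s_j\otimes\delta_\sigma$.

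The cellular resolution of $\delta_\sigma$ filters $\mathrm{map}(\delta_\sigma,M)$ with quotients $\Sigma^{\dim\rho-\dim\sigma}M(\rho)$, for the faces $\rho\subset\sigma$. Take $M=g_j^*\delta_\tau$. It follows that $\mathrm{map}(g_{j!}\delta_\sigma,\delta_\tau)$ is finite with cells in dimensions at most $0$, and vanishes unless $\dim\tau\le\dim\sigma$.

When $i=j$, this spectrum is $\Sigma^{\dim\tau-\dim\sigma}\mathbb S$ for $\tau\subset\sigma$, and zero otherwise. Now (6.2) gives (N1), and it gives (N2) with the heights $\mathrm{ht}(o,j)-\dim\sigma$.

(b), (c) We claim that (6.2) holds in $\mathrm{gr}^k\widetilde T$, with $\mathrm{gr}^kA(Y_j)$ in place of $A(Y_j)$.

For $b\in F^kA(Y_j)$, let $b_\alpha$ run over the filtered system of cofibres of maps to $b$ from objects of $F^{k+1}A(Y_j)$. This system computes maps into $b$ in $\mathrm{gr}^kA(Y_j)$.

By (6.2), and because $g_{j!}$ preserves the filtration, the ind-object $(s_j\otimes b_\alpha)_\alpha$ is right orthogonal to $F^{k+1}\widetilde T$. The fibre of the map to it from $s_j\otimes b$ lies in $\mathrm{Ind}(F^{k+1}\widetilde T)$. So it computes maps into $s_j\otimes b$ in the quotient, which proves the claim.

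For $k=0$, it follows that the functor $\widetilde T\to T$ induced by $\mathcal P_m\to *$ identifies $\mathrm{gr}^0\widetilde T$ with $T$.

For (c), assign to $(j,W)$ the corner $O_j\cup W$ and the heights $\mathrm{ht}(o,j)+\mathrm{ht}(o,W)$. Lemmas 6.4 and 6.2(b) give (N1) and (N2). The level condition holds because $O_i\preceq O_j$ and $W\preceq W'$ imply $O_i\cup W\preceq O_j\cup W'$. ∎

Start with $T_\emptyset=\mathrm{Sp}^\omega$, of level $0$ and height $0$. Define recursively
$$\mathcal N_\kappa=\widetilde{T_\kappa},\qquad T_{(\kappa,k)}=\mathrm{gr}^k\mathcal N_\kappa\quad(k\ge1).$$

The generating set $J_\kappa$ of $\mathcal N_\kappa$ consists of tuples $(W_1,\dots,W_\ell,\sigma)$. Here $|W_i|=k_i$, the disjoint union $O$ of the $W_i$ is a corner, and $\sigma$ is a cube of $Y_O$.

Such a tuple amounts to the cube $\sigma\times[0,1]^O$ together with finitely many choices. So its stabiliser stabilises a cube, which has positive dimension if $\kappa\ne\emptyset$. It also follows that $G\backslash J_\kappa$ is finite in the cocompact case.

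*Proof of Theorem A(2).* Lemma 3.1 gives $N_X\otimes[J_\kappa]=0$, and Lemma 6.1 gives $P_X\otimes\langle\mathcal N_\kappa\rangle=0$. Hence
$$N_X\otimes[\mathcal N_\kappa]\simeq\langle\mathcal N_\kappa\rangle.$$
By Lemma 6.5, $N_X\otimes[T_\kappa]$ therefore has a finite filtration with quotients $\langle\mathcal N_\kappa\rangle$ and $\Sigma N_X\otimes[T_{(\kappa,k)}]$, for $1\le k\le d-\sum k_i$.

Iterating, $N_X=N_X\otimes[T_\emptyset]$ has a finite filtration with quotients $\Sigma^\ell\langle\mathcal N_\kappa\rangle$. The term $\kappa=\emptyset$ vanishes by Lemma 6.1, since its height $-\dim\sigma$ is $G$-invariant. Now apply $E_C$. ∎

**Example 6.6.** Let $G=\mathbb Z$ and $X=\mathbb R$, with the generator acting on $C$ by $\Phi$. The only sequence is $\kappa=(1)$.

By Lemma 6.3, $\mathcal N_{(1)}$ consists of the finitely supported diagrams of finite spectra on the poset of half-lines. This poset is two copies of $(\mathbb Z,\le)$, which $G$ shifts in opposite directions.

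Hence $(C\otimes\mathcal N_{(1)})_{h\mathbb Z}$ is the product of the two categories of twisted endomorphisms generated by the zero endomorphisms. These are the Nil categories of [KK]. Theorem A becomes
$$E(C_{h\mathbb Z})\simeq E(C)_{h\mathbb Z}\oplus\Sigma\widetilde E(\mathrm{Nil}(C,\Phi))\oplus\Sigma\widetilde E(\mathrm{Nil}(C,\Phi^{-1})),$$
where $\widetilde E$ denotes the complement of $E(C)$.

## 7. Regular coefficients and applications

We use the dévissage theorem of Burklund and Levy [BuL, Theorem 1.3 and §3.3].

> Let $\varphi:D_0\to D$ be a functor in $\mathrm{Cat}^{\rm perf}$ whose image generates $D$. Suppose $D_0$ has a bounded t-structure with Noetherian heart, and $\varphi$ is fully faithful on the heart. Then $\varphi$ induces an equivalence on nonconnective K-theory.

**Proposition 7.1.** *Suppose $\mathrm{Ind}(C)$ has a $G$-invariant t-structure compatible with filtered colimits. For each subgroup $H$ stabilising a cube of positive dimension, suppose that the induced t-structure on $\mathrm{Ind}(C)^{hH}=\mathrm{Ind}(C_{hH})$ restricts to a bounded t-structure on $C_{hH}$ with Noetherian heart. Then $\mathrm{Nil}(X;K,C)=0$.*

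*Proof.* Fix $\kappa\ne\emptyset$, write $(s_j)$ for the generators of $\mathcal N_\kappa$, and consider
$$\varphi:C[J_\kappa]_{hG}\to(C\otimes\mathcal N_\kappa)_{hG}.$$
Its image generates. Its source is a direct sum of categories $C_{hH}$ as in the hypothesis, so it has a bounded t-structure with Noetherian heart.

An object $M$ of this heart has an underlying family $(M_j)$ in $\mathrm{Ind}(C)^\heartsuit$. The right adjoint $\varphi^R$ on Ind-categories is computed on underlying objects. Thus
$$(\varphi^R\varphi M)_i=\bigoplus_j\mathrm{map}(s_i,s_j)\otimes M_j .$$
The unit includes the summand $j=i$. By (N1), all other summands lie in $\mathrm{Ind}(C)_{\le-1}$.

So $M\to\varphi^R\varphi M$ is a connective cover, and $\varphi$ is fully faithful on the heart. By dévissage, every quotient in Theorem A(2) vanishes. ∎

*Proof of Theorem A(4).* Let $H\le G_\sigma$. The ring $R\rtimes G_\sigma$ is free over $R\rtimes H$ on both sides and contains it as a bimodule summand. Hence $R\rtimes H$ inherits the Noetherian property.

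Each finitely generated $(R\rtimes H)$-module is a summand of the restriction of its induction, and so has finite projective dimension. Proposition 7.1 therefore applies to the standard t-structure. ∎

*Proof of Corollary B.* (1) By (C4), $X$ is a model for the classifying space $\underline EG$ for finite subgroups. Apply Theorem A(1).

(2) By (C4), $\underline EG\times X$ is a model for $\underline EG$. By hypothesis, its projection to $X$ induces an equivalence on equivariant $KH$-homology over each orbit of simplices of the barycentric subdivision. It therefore does so globally. Apply Theorem A(3).

(3) Let $H$ be torsion-free and virtually polycyclic, and choose a poly-$\mathbb Z$ subgroup $H_0$ of finite index. The ring $RH_0$ is an iterated twisted Laurent extension of $R$, so it is regular Noetherian.

Thus $RH$ is Noetherian, and its finitely generated modules have finite projective dimension over $R$. Since $H$ has finite cohomological dimension, $RH$ is regular.

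The Farrell–Jones conjecture holds for $H$ (see [BKW]), and $NK(R)=0$. Hence $H_*(BH;K(R))\cong K_*(RH)$. As in (2), the projection $EG\times X\to X$ induces an equivalence on equivariant K-homology. Theorem A(4) finishes the proof. ∎
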